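\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\card}{\mathrm{card}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ep}{\varepsilon}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{section}

\begin{document}
\title[Central freeness and Rokhlin properties]{Central freeness, Bernoulli shifts,
and the weak tracial Rokhlin property}
\author{Claude}
\date{Autonomous unpublished manuscript}

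\begin{abstract}
We determine which finite group actions have the weak tracial Rokhlin property on
separable simple C*-algebras with strict comparison by traces and uniform
property~$\Gamma$, and in particular on all separable simple exact $\cZ$-stable
C*-algebras. They are the pointwise outer actions which are centrally free at every trace.
The algebra need not be nuclear or unital, and its cone of traces is arbitrary.
The main step is a theorem about all countable groups, amenable or not: the Bernoulli shift
embeds in the uniform tracial central sequence algebra, compatibly with the traces, if and
only if the algebra has uniform property~$\Gamma$ and the action is centrally free.
We also show that crossed products by finite group actions with the weak tracial Rokhlin
property preserve real rank zero, with no comparison hypothesis.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
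The Rokhlin lemmas of Connes \cite{Co75} and Ocneanu \cite{Oc85} produce towers of
approximately central projections for amenable group actions on von Neumann algebras.
Their hypothesis is central freeness, and the algebra need not be injective.
On C*-algebras, K-theory often obstructs such towers. This led Phillips to allow a small
remainder \cite{Ph11}, and the projections were later replaced by positive contractions
\cite{MS12, HO13, GHS21}. Forough and Golestani \cite{FG} found a formulation for
arbitrary simple C*-algebras, established its permanence properties, and showed that
the crossed products preserve tracial rank zero.

\begin{df}[\cite{FG}, Definition~3.1]\label{df_wtrp}
An action $\alpha$ of a finite group $G$ on a simple C*-algebra $A$ has the
\emph{weak tracial Rokhlin property} if, given a finite set $F\subseteq A$, $\ep>0$, and
$x,y\in A_+$ with $\|x\|=1$, one can find orthogonal positive contractions $f_g\in A$,
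$g\in G$, with sum $f$, satisfying:
\begin{enumerate}
\item $\|[f_g,a]\|<\ep$ for $a\in F$ and $g\in G$;
\item $\|\alpha_g(f_h)-f_{gh}\|<\ep$ for $g,h\in G$;
\item $(y(1-f)y-\ep)_+\precsim_A x$;
\item $\|fxf\|>1-\ep$.
\end{enumerate}
\end{df}

To use this theory one has to know which actions have the property, preferably by a test
involving one trace at a time. For tracial rank zero and a unique trace, the test is
outerness on the weak closure \cite[Theorem~5.5]{ELPW}. Its general form, called strong
outerness, was used for unital nuclear algebras by Matui and Sato \cite{MS12, MS14} and by
Gardella, Hirshberg, and Vaccaro \cite{GHV22}, under restrictions on the trace simplex and
on the action on it. For unital Kirchberg algebras the test is pointwise outerness
\cite{GHS21}. Without nuclearity, strong outerness is not enough (Example~\ref{eg_free}).
We show that the condition of Connes and Ocneanu is the right one
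(see Theorem~\ref{thm_wtrp}). Traces are densely defined and lower semicontinuous
throughout, and may be unbounded.

\begin{thm}\label{intro_wtrp}
Let $A$ be a separable simple C*-algebra with strict comparison by traces and uniform
property~$\Gamma$. An action $\alpha$ of a finite group $G$ on $A$ has the weak tracial
Rokhlin property if and only if the following hold for every $g\neq 1$:
\begin{enumerate}
\item $\alpha_g$ is outer;
\item for every nonzero $\alpha_g$-invariant trace $\tau$, the extension of $\alpha_g$ to
$\pi_\tau(A)''$ is not centrally trivial.
\end{enumerate}
\end{thm}

The hypotheses hold for all separable simple exact $\cZ$-stable C*-algebras. They also hold
for all separable purely infinite simple C*-algebras, on which every pointwise outer action
therefore has the weak tracial Rokhlin property.

In the presence of traces, Theorem~\ref{intro_wtrp} comes from a Rokhlin theorem for
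arbitrary countable groups. A nonamenable group has no F{\o}lner towers, and the Bernoulli
shift takes their place. Let $\cN(A)$ be the uniform tracial central sequence algebra; this
and the other terms are defined in Section~\ref{sec_pre}
(see Theorems~\ref{thm_bern} and~\ref{thm_nc}).

\begin{thm}\label{intro_bern}
Let $A$ be a separable C*-algebra which is unital or simple and has a nonzero trace, and let
$\alpha$ be an action of a countable group $G$ on $A$. The following are equivalent:
\begin{enumerate}
\item $A$ has uniform property~$\Gamma$ and $\alpha$ is centrally free;
\item there is a unital equivariant $*$-homomorphism $C(\T^G)\to\cN(A)$ along which every
canonical trace pulls back to Haar measure.
\end{enumerate}
If these hold and $A$ is $\cZ$-stable, then the shift on $\bigotimes_G M_k$ embeds unitally
and equivariantly in $\cN(A)$ for every $k$.
\end{thm}

We compare these results with the closest earlier work. The established way to pass from
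single traces to all traces at once uses \emph{invariant} central sequences. For amenable
groups and compact trace spaces, Szab\'o and Wouters \cite{SW} obtained a local-to-global
principle from equivariant property~$\Gamma$. Equivariant $\cZ$-stability is now known for
amenable group actions on separable simple unital nuclear stably finite $\cZ$-stable algebras
\cite{OAI}, and the unital nuclear case of Theorem~\ref{intro_wtrp} can be deduced from these
results. Gardella \cite{Ga26} proved a local form of equivariant property~$\Gamma$ for a class
of amenable actions on unital $\cZ$-stable algebras, which suggests another approach to the
unital $\cZ$-stable case. Bernoulli shifts are used for tracially amenable actions on
unital nuclear algebras in \cite{Cl26}.

Theorem~\ref{intro_bern} cannot be proved in this way, since invariant central sequences may
all be trivial. This happens for the shift on $\bigotimes_G M_2$ whenever $G$ is nonamenable
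\cite{Jo83}. We use instead the observation that a partition of unity whose members are almost
orthogonal to their own translates keeps this property when it is cut by arbitrary central
sequences, invariant or not. Attaching independent signs to the pieces gives a symmetry
which is uncorrelated with its translates at every trace, and a central limit argument makes
the translates commuting and independent. Gaussian limits of central sequences also occur in
the recent work on equivariant property~$\Gamma$ (see \cite[Section~4]{Ga26}). The idea of
obtaining independence from fine partitions is familiar from Popa's work on
II$_1$~factors \cite{Po14}.

Our last result needs no regularity hypothesis (see Theorem~\ref{thm_rr}).

\begin{thm}\label{intro_rr}
If a finite group acts with the weak tracial Rokhlin property on a simple C*-algebra of real
rank zero, then the crossed product and the fixed point algebra have real rank zero.
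\end{thm}

Results of this kind for towers of projections are due to Archey \cite{Ar11} and Wang
\cite{Wa13}.

Two limitations should be stated. We do not treat quasitraces which are not traces. We also
do not decide whether these crossed products inherit the Universal Coefficient Theorem, which
remains the obstacle to classifying them in the nuclear case.

\section{Central sequences and traces}\label{sec_pre}
This section sets up the tracial central sequence algebra in a form which allows unbounded
traces, following the approach of \cite{SW}, and records two reindexing lemmas. Except in
Section~\ref{sec_cross}, $A$ is a nonzero separable C*-algebra which is unital or simple, and
$\alpha$ is an action of a countable group $G$ on $A$. Induced actions are also denoted
by~$\alpha$.

\begin{nota}\label{nota}
Fix a free ultrafilter $\omega$ on $\mathbb N$.
\begin{enumerate}
\item $P$ is the Pedersen ideal of $A$. We identify traces on $A$ with positive tracial
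functionals on $P$ \cite[Section~5.6]{Pe79}. If $a\in P_+$, then $a^{1/2}\in P$ and
$|\tau(ax)|\le\tau(a)\|x\|$ for $x$ in the unitization of $A$.
\item Fix a nonzero $e\in P_+$, with $e=1$ if $A$ is unital. Then $K=\{\tau\colon\tau(e)=1\}$
is a compact convex base for the cone of traces, in the topology of pointwise convergence
on $P$. It may be empty.
\item $A_\omega$ is the norm ultrapower of $A$, and $\cC=A_\omega\cap A'$. A representing
sequence for $x\in A_\omega$ is written $(x_n)$.
\end{enumerate}
\end{nota}

We use Kirchberg's $\ep$-test \cite[Lemma~3.1]{KR14}: a countable system of conditions
$\lim_\omega r_n^{(k)}(x_n)=0$, with $r_n^{(k)}\ge0$, has a solution if every finite subsystem
can be solved to within an arbitrary tolerance. We also use the facts that finite families of
orthogonal positive contractions lift along surjections, and that almost orthogonal positive
contractions are close to orthogonal ones \cite[Lemma~2.5.12]{Lin}.

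Suppose that $K\neq\varnothing$. For $a\in P_+$ and a sequence $(\tau_n)$ in $K$, the formula
\begin{equation}\label{eq_can}
x\mapsto\lim_\omega\tau_n(ax_n)
\end{equation}
defines a bounded positive functional on $\cC$. It is tracial because
\begin{equation}\label{eq_comm}
|\tau([a,x]y)|\le 2\tau(a^{1/2})\,\|[a^{1/2},x]\|\,\|y\|.
\end{equation}
The states which are multiples of such functionals are called \emph{canonical traces}, and
$\cT$ is the set of them. It is $G$-invariant, since $\tau\circ\alpha_g\in\tau(\alpha_g(e))K$
and the scalar is bounded for $\tau\in K$. Put
\[
J=\{x\in\cC\colon\sigma(x^*x)=0\text{ for all }\sigma\in\cT\},\qquad \cN=\cN(A)=\cC/J.
\]
Since $|\tau(ax)|\le\tau(a^{1/2})\|a^{1/2}x\|$, the ideal $J$ contains the annihilator
$A^\perp$ of $A$. Thus an approximate identity of $A$ represents a unit for $\cN$.

For $x\in\cN$ or $x\in\cC$, we write $\tr(x)=\lambda$ to mean that $\sigma(x)=\lambda$ for
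\emph{every} $\sigma\in\cT$. In this case, by linearity,
\begin{equation}\label{eq_fact}
\lim_\omega\tau_n(bx_n)=\lambda\lim_\omega\tau_n(b)\qquad(b\in P,\ \tau_n\in K).
\end{equation}

\begin{lma}\label{lem_count}
There is a sequence $a_1,a_2,\dots$ in $P_+$ such that for all $a\in P_+$ and $\ep>0$, some
$a_j$ satisfies $|\tau((a-a_j)x)|\le\ep\|x\|$ for all $\tau\in K$ and all $x$ in the
unitization of $A$.
\end{lma}

\begin{proof}
Take the elements $(c-\delta)_+^2$, with $c$ in a countable dense subset of $A_+$ and
$\delta>0$ rational. Let $b=a^{1/2}$, $\|b-c\|<\delta$, and $b'=(c-\delta)_+$. By
\cite[Lemma~2.2]{KR02}, $b'=dbd^*$ for a contraction $d$, so $\tau(b')\le\tau(b)$. As
$\|b-b'\|\le2\delta$, we get $|\tau((b^2-b'^2)x)|\le4\delta\tau(b)\|x\|$.
\end{proof}

We fix this sequence $(a_j)$ from now on.

\begin{lma}\label{lem_diag}
Let $w_1,w_2,\dots$ be $*$-polynomials, possibly with constant terms, in the translates
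$\alpha_g(x_l)$ of a finite tuple $x=(x_l)$ of variables. Suppose that for all $m$ and $\ep>0$
there is a tuple $x$ of contractions in $\cN$ with $|\sigma(w_i(x))|\le\ep$ for $i\le m$ and
$\sigma\in\cT$. Then there is a tuple $x$ of contractions in $\cN$ with $\tr(w_i(x))=0$ for
all $i$.
\end{lma}

\begin{proof}
Apply the $\ep$-test to tuples of contractions in $A$ and to the functions $\|[x_l,b]\|$, for
$b$ in a countable dense subset of $A$, and $\sup_{\tau\in K}|\tau(a_jw_i(x))|$. Along a lift of
a tuple given by the hypothesis, the latter function has limit at most
$\ep\max_{\tau\in K}\tau(a_j)$ if $i\le m$. Now use Lemma~\ref{lem_count}.
\end{proof}

\begin{lma}\label{lem_copy}
Let $B,D\subseteq\cN$ be separable unital invariant C*-subalgebras. There is a unital
equivariant $*$-homomorphism $\rho\colon D\to\cN\cap B'$ such that
\[
\sigma(b\rho(x))=\lambda\sigma(b)
\]
whenever $\sigma\in\cT$, $b\in B$, $x\in D$, and $\tr(x)=\lambda$.
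\end{lma}

\begin{proof}
Choose a separable invariant C*-algebra $\widetilde D\subseteq\ell^\infty(A)$ of
$\omega$-central sequences which maps onto $D$, and a dense sequence $(x^{(i)})$ in
$\widetilde D$. Choose positive lifts $b^{(l)}\in\ell^\infty(A)$ of a dense sequence in $B_+$.
Put $\mu(x)=\sup_{\sigma\in\cT}\re\sigma(x)$. For $c\in P_+$ and $x\in\widetilde D$ we have
\[
\lim_{k\to\omega}\ \sup_{\tau\in K}\big(\re\tau(cx_k)-\mu(x)\tau(c)\big)\le0 .
\]
So for each $n$ we can choose $k(n)$ with the following properties for all $i,j,l\le n$.
First, the supremum above is less than $1/n$ when $k=k(n)$, $x=x^{(i)}$, and
$c=a_j^{1/2}b_n^{(l)}a_j^{1/2}$. Second, $x^{(i)}_{k(n)}$ commutes to within $1/n$ with
$b_n^{(l)}$ and with the first $n$ terms of a fixed dense sequence in $A$.

Then $x\mapsto(x_{k(n)})_n$ defines an equivariant $*$-homomorphism
$\rho\colon\widetilde D\to\cN\cap B'$. Centrality of $b^{(l)}$, Lemma~\ref{lem_count}, and
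continuity give
\[
\re\sigma(b\rho(x))\le\mu(x)\sigma(b)\qquad(\sigma\in\cT,\ b\in B_+,\ x\in\widetilde D).
\]
With $b=1$ and $x=y^*y$, this shows that $\rho$ factors through $D$. Applied to $\pm x$ and
$\pm ix$, it gives the required formula. In particular $\tr(\rho(1))=1$, so $\rho$ is unital.
\end{proof}

We call $\rho(x)$ a \emph{copy of $x$ independent of $B$}. When we choose \emph{successive
independent copies}, $B$ is at each stage the unital invariant C*-algebra generated by all
elements chosen earlier.

\begin{df}
$A$ has \emph{uniform property~$\Gamma$} if $K=\varnothing$ or $\cN$ contains a projection $p$
with $\tr(p)=1/2$.
\end{df}

This condition is implied by the usual ones in \cite{CETWW, SW}. If $A$ is $\cZ$-stable, then
$\cZ$ embeds unitally in $\cC/A^\perp$. Since $\cZ$ has a unique trace and admits order zero
maps from $M_k$ which are almost unital in trace, Lemma~\ref{lem_diag} gives unital embeddings
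$M_k\to\cN$ when $K\neq\varnothing$. In particular $A$ has uniform property~$\Gamma$.

\begin{df}
Let $\tau$ be a nonzero trace. An automorphism $\theta$ of $A$ is \emph{centrally trivial at}
$\tau$ if
\[
\lim_\omega\tau\big(a\,|\theta(x_n)-x_n|^2\big)=0\qquad(x\in\cC,\ a\in P_+).
\]
The action $\alpha$ is \emph{centrally free} if no $\alpha_g$ with $g\ne1$ is centrally trivial
at any $\tau\in K$.
\end{df}

If $G$ is finite or $A$ is unital, central freeness is Condition~(2) of
Theorem~\ref{intro_wtrp}. This is shown in Proposition~\ref{prop_app}. We end the section with
an observation going back to Akemann and Pedersen \cite{AP79}.

\begin{lma}\label{lem_centre}
Let $z\in A^{**}$ be a central projection and let $\pi$ be a representation of $A$ on a
separable Hilbert space. There is a central sequence $(c_n)$ of positive contractions in $A$
such that $\pi(c_n)\to\pi^{**}(z)$ strongly.
\end{lma}

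\begin{proof}
Let $(c_\lambda)$ be a net of positive contractions in $A$ converging strongly to $z$. Then
$[c_\lambda,b]\to0$ weakly for each $b\in A$. Pass to convex combinations and use separability.
\end{proof}

\section{Bernoulli shifts}\label{sec_bern}
In this section $K\ne\varnothing$, and we prove Theorem~\ref{intro_bern}. We first find
partitions at a single trace. We then assemble them into one symmetry which works for all
traces, and finally pass to a Gaussian limit.

For a finite set $S\subseteq G\setminus\{1\}$ and a finite family $h=(h_k)$ of orthogonal
positive contractions, put
\[
E_S(h)=1-\sum_kh_k^2+\sum_{g\in S}\sum_k\alpha_g(h_k)h_k\alpha_g(h_k).
\]
This is a positive element of the unitization.

\begin{lma}\label{lem_local}
Suppose that $\alpha$ is centrally free. Let $\tau\in K$ and $a=a_1+\dots+a_r$. Let
$F\subseteq A$ and $S\subseteq G\setminus\{1\}$ be finite, and let $\ep>0$. Then there is a
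finite family $h$ of orthogonal positive contractions in $A$ such that $\tau(aE_S(h))<\ep$ and
\begin{equation}\label{eq_adm}
\sum_k\|[h_k,y]\|<\ep\qquad(y\in F).
\end{equation}
\end{lma}

\begin{proof}
Choose $c_g>0$ such that $\tilde\tau=\sum_gc_g\,\tau\circ\alpha_g$ lies in $K$, and $d_j>0$
such that $\varphi_0=\sum_jd_j\tilde\tau(a_j\,\cdot\,)$ is a state on $A$. Then
$\varphi(x)=\lim_\omega\varphi_0(x_n)$ is a tracial state on $\cC$. By Lemma~\ref{lem_count},
$\varphi(x^*x)=0$ if and only if $\lim_\omega(\tau\circ\alpha_g)(bx_n^*x_n)=0$ for all $g\in G$
and $b\in P_+$. These elements $x$ therefore form an invariant ideal. Let $M$ be the quotient
of $\cC$ by it. By the $\ep$-test, the unit ball of $M$ is complete in the $2$-norm of
$\varphi$. So $M$ is a von Neumann algebra with faithful normal tracial state $\varphi$.

We claim that $\theta=\alpha_g$ is properly outer on $M$ for $g\ne1$. Otherwise there are a
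nonzero central projection $z\in M$ and a unitary $w$ of $Mz$ with $\theta(x)w=wx$ for all
$x\in M$. Represent them by $(z_n)$ and $(w_n)$, with $z_n\ge0$. The formula
$\tau'(b)=\lim_\omega\tilde\tau(bz_n)$, for $b\in P$, defines a trace on $A$. It is nonzero
because $\varphi(z)>0$. By central freeness there are $b\in P_+$, $\delta>0$, and a central
sequence of contractions $(x_k)$ with $\tau'(b|\theta(x_k)-x_k|^2)>\delta$ for all $k$.
Consider the following conditions on a contraction $y\in A_\omega$:
\[
y\in A',\qquad\lim_\omega\|[y_n,w_n]\|=0,\qquad
\lim_\omega\re\tilde\tau\big(b\,|\theta(y_n)-y_n|^2z_n\big)\ge\delta .
\]
The constant sequence $x_k$ satisfies the last two, and for large $k$ it almost commutes with
any given finite subset of $A$. The $\ep$-test gives an exact solution $y$. In $M$ we have
$\theta(y)w=wy=yw$, and hence $(\theta(y)-y)z=0$. This contradicts the third condition and
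proves the claim.

By \cite[Theorem~1.2.1]{Co75}, if $\theta$ is a properly outer automorphism of a countably
decomposable von Neumann algebra and $\eta>0$, then every nonzero projection dominates a nonzero
projection $p$ with $\|p\theta(p)\|\le\eta$. Apply this to each $g\in S$ in turn, take a maximal
orthogonal family, and truncate it. We obtain finitely many orthogonal projections $p_k\in M$
with $\|p_k\alpha_g(p_k)\|\le\eta$ for $g\in S$ and $\varphi(1-\sum_kp_k)<\eta$. Thus
$\varphi(E_S(p))<\eta+\card(S)\eta^2$.

The functional $x\mapsto\lim_\omega\tau(ax_n)$ is dominated by a multiple of $\varphi$, so it is
less than $\ep$ at $E_S(p)$ if $\eta$ is small. Lift $(p_k)$ to an $\omega$-central sequence of
families of orthogonal positive contractions in $A$, and take a suitable term.
\end{proof}

\begin{prop}\label{prop_sym}
Suppose that $A$ has uniform property~$\Gamma$ and $\alpha$ is centrally free. Then there is a
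self-adjoint unitary $s\in\cN$ such that $\tr(s)=0$ and $\tr(s\alpha_g(s))=0$ for all $g\ne1$.
\end{prop}

\begin{proof}
Fix $a=a_1+\dots+a_r$, $F$, $S$, and $\ep$ as in Lemma~\ref{lem_local}. Consider the continuous
affine functions $\tau\mapsto\tau(aE_S(h))$ on $K$, where $h$ satisfies \eqref{eq_adm}. Some
convex combination of them is less than $\ep$ on all of $K$. Indeed, otherwise the Hahn--Banach
theorem gives a probability measure on $K$ against which each of them has integral at least
$\ep$, and its barycentre contradicts Lemma~\ref{lem_local}. Taking dyadic weights and allowing
repetitions, we obtain a power $m$ of $2$ and families $h_i=(h_{ik})_k$, $1\le i\le m$,
satisfying \eqref{eq_adm} and
\begin{equation}\label{eq_av}
\frac1m\sum_{i=1}^m\tau(a_jE_S(h_i))<\ep\qquad(\tau\in K,\ j\le r).
\end{equation}

Let $p\in\cN$ be a projection with $\tr(p)=1/2$. Successive independent copies of $p$ generate a
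partition of unity into projections $q_1,\dots,q_m$ with $\tr(q_i)=1/m$. After these, choose
successive independent copies $s_{ik}$ of $2p-1$, one for each pair $(i,k)$. Lift the $q_i$ to
orthogonal positive contractions $\tilde q_i\in\cC$ and the $s_{ik}$ to self-adjoint contractions
$\tilde s_{ik}\in\cC$. Put $x_{ik}=\tilde q_i^{1/2}\tilde s_{ik}\tilde q_i^{1/2}$, which lifts
$q_is_{ik}$. For every $g\in G$ we have
\begin{equation}\label{eq_signs}
\tr(x_{ik})=0,\qquad\tr(x_{ik}^2)=\tfrac1m,\qquad
\tr(x_{ik}\alpha_g(x_{i'k'}))=0\ \text{ if }(i,k)\ne(i',k').
\end{equation}
For the last equality, apply Lemma~\ref{lem_copy} to whichever of $s_{ik}$ and $s_{i'k'}$ was
chosen later. No invariance of the $q_i$ or the $s_{ik}$ is needed.

Define
\[
v=\sum_{i,k}h_{ik}x_{ik}\in A_\omega .
\]
The $h_{ik}$ lie in $A$ and so commute with $\cC$. Hence the summands are orthogonal
self-adjoint contractions, and $v$ is a self-adjoint contraction. Orthogonality of the
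$\tilde q_i$ also gives
\[
\|[v,y]\|\le\max_i\sum_k\|[h_{ik},y]\|<\ep\qquad(y\in F).
\]
Let $j\le r$, let $(\tau_n)$ be a sequence in $K$, and put $\tau=\lim_\omega\tau_n$. Consider the
positive functional $\psi(y)=\lim_\omega\tau_n(a_jy_n)$ on the unitization of $A_\omega$. By
\eqref{eq_fact}, \eqref{eq_av}, and \eqref{eq_signs},
\[
\psi(v)=0,\qquad
\psi(1-v^2)=\frac1m\sum_i\tau\Big(a_j\Big(1-\sum_kh_{ik}^2\Big)\Big)<\ep .
\]
For $g\in S$, only the diagonal terms contribute to $\psi(v\alpha_g(v))$. They are
$\psi(y_{ik}^*z_{ik})$, where $y_{ik}=h_{ik}^{1/2}x_{ik}$ and
$z_{ik}=h_{ik}^{1/2}\alpha_g(h_{ik}x_{ik})$. Again by \eqref{eq_fact},
\[
\psi(y_{ik}^*y_{ik})=\tfrac1m\tau(a_jh_{ik}),\qquad
\psi(z_{ik}^*z_{ik})=\tfrac1m\tau\big(a_j\alpha_g(h_{ik})h_{ik}\alpha_g(h_{ik})\big).
\]
The Cauchy--Schwarz inequality and \eqref{eq_av} now give
$|\psi(v\alpha_g(v))|\le(\ep\,\tau(a_j))^{1/2}$.

Since $(\tau_n)$ was arbitrary, these estimates allow us to apply the $\ep$-test to self-adjoint
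contractions $x\in A$ and the functions
\[
\|[x,y]\|,\quad\sup_{\tau\in K}|\tau(a_jx)|,\quad\sup_{\tau\in K}\tau(a_j(1-x^2)),\quad
\sup_{\tau\in K}|\tau(a_jx\alpha_g(x))|,
\]
where $y$ runs through a countable dense subset of $A$, $j\in\mathbb N$, and $g\neq1$. By
Lemma~\ref{lem_count}, the image in $\cN$ of a solution has the required properties.
\end{proof}

The translates of $s$ need not commute. The proof of the next theorem removes this defect.

\begin{thm}\label{thm_bern}
The following are equivalent:
\begin{enumerate}
\item $A$ has uniform property~$\Gamma$ and $\alpha$ is centrally free;
\item there is a unital equivariant $*$-homomorphism $C(\T^G)\to\cN$ along which every
$\sigma\in\cT$ pulls back to Haar measure.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (1). Let $s$ be as in Proposition~\ref{prop_sym}, so that
$\tr(\alpha_g(s)\alpha_h(s))=\delta_{g,h}$. Choose successive independent copies
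$\rho_1(s),\rho_2(s),\dots$. For $R\in\mathbb N$ put
\[
m=R^8,\qquad t=R^{-3},\qquad u_R=\prod_{j=1}^m\exp(it\rho_j(s)).
\]
Consider a word $w(u)=\alpha_{g_1}(u)^{\kappa_1}\cdots\alpha_{g_r}(u)^{\kappa_r}$ with
$\kappa_l=\pm1$, where the exponent $-1$ denotes the adjoint. Let
$\nu=\sum_l\kappa_l\delta_{g_l}\in\ell^2(G)$. The $\rho_j$ are equivariant with commuting ranges,
so $w(u_R)=\prod_j\rho_j(v)$, where
\[
v=\exp(it\kappa_1\alpha_{g_1}(s))\cdots\exp(it\kappa_r\alpha_{g_r}(s)).
\]
The second order Taylor polynomial of $v$ in $t$ is
\[
v_0=1+it\sum_l\kappa_l\alpha_{g_l}(s)
-t^2\Big(\frac r2+\sum_{l<l'}\kappa_l\kappa_{l'}\alpha_{g_l}(s)\alpha_{g_{l'}}(s)\Big).
\]
We have $\|v-v_0\|\le(rt)^3$ and $\tr(v_0)=\lambda$, where $\lambda=1-t^2\|\nu\|_2^2/2$. Take $R$
so large that $0\le\lambda\le1$. By Lemma~\ref{lem_copy}, the unitaries
$W_j=\rho_1(v)\cdots\rho_j(v)$, with $W_0=1$, satisfy
$|\sigma(W_j)-\lambda\sigma(W_{j-1})|\le(rt)^3$ for all $\sigma\in\cT$. Therefore
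\[
|\sigma(w(u_R))-\lambda^m|\le m(rt)^3=r^3/R .
\]
If $\nu=0$ then $\lambda^m=1$, and otherwise $\lambda^m\le\exp(-R^2/2)$.

By Lemma~\ref{lem_diag} there is a contraction $u\in\cN$ such that, for every word $w$, we have
$\tr(w(u))=1$ if $\nu=0$ and $\tr(w(u))=0$ otherwise. A contraction in $\cN$ with $\tr$ equal to
$1$ is the unit. So $u$ is unitary and its translates commute. Their joint moments are those of
Haar measure on $\T^G$, which proves (2).

Assume (2), and let $u$ be the image of the coordinate function at $1\in G$. Then
$\tr(|\alpha_g(u)-u|^2)=2$ for $g\ne1$, so $\alpha$ is centrally free. Continuous functions of $u$
approximate a projection of trace $1/2$, and Lemma~\ref{lem_diag} gives uniform
property~$\Gamma$.
\end{proof}

\begin{thm}\label{thm_nc}
Suppose that the conditions of Theorem~\ref{thm_bern} hold and that $M_k$ embeds unitally in
$\cN$, as it does when $A$ is $\cZ$-stable. Then the shift on $\bigotimes_GM_k$ embeds unitally
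and equivariantly in $\cN$.
\end{thm}

\begin{proof}
Fix $m\ge2$. Choose successive independent copies $\iota_1,\dots,\iota_m$ of the given embedding,
followed by an independent copy $u$ of the unitary constructed above. Let
$\chi_1,\dots,\chi_m\in C(\T)$ be orthogonal positive contractions, each equal to $1$ on an arc of
measure $(1-1/m)/m$. Define a self-adjoint linear contraction by
$\Lambda(x)=\sum_j\chi_j(u)\iota_j(x)$. For $\sigma\in\cT$,
\[
\sigma\Big(\prod_{l=1}^r\alpha_{g_l}(\Lambda(x_l))\Big)
=\sum_{j_1,\dots,j_r}\Big(\int_{\T^G}\prod_l\chi_{j_l}(z_{g_l})\,dz\Big)\,
\sigma\Big(\prod_l\alpha_{g_l}(\iota_{j_l}(x_l))\Big).
\]
The integrals are nonnegative and have sum at most $1$. Consider the indices for which
$j_l=j_{l'}$ exactly when $g_l=g_{l'}$. Their total weight tends to $1$ as $m\to\infty$. For these
indices, Lemma~\ref{lem_copy} shows that the last factor is the trace of the corresponding word in
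$\bigotimes_GM_k$. So Lemma~\ref{lem_diag} gives $k^2$ elements of $\cN$ whose translates have,
under every $\sigma\in\cT$, the joint $*$-moments of the matrix units of the tensor factors. Since
$\cT$ is a faithful family, they satisfy the same $*$-polynomial relations.
\end{proof}

For amenable groups we recover towers.

\begin{cor}\label{cor_towers}
Suppose that the conditions of Theorem~\ref{thm_bern} hold and $G$ is amenable. Let $S\subseteq G$
be finite and let $\ep>0$. Then there are $(S,\ep)$-invariant finite sets
$T_1,\dots,T_r\subseteq G$ and positive elements $h_1,\dots,h_r\in\cN$ of norm one such that the
$\alpha_g(h_i)$, for $i\le r$ and $g\in T_i$, are pairwise orthogonal and
\[
\sigma\Big(1-\sum_i\sum_{g\in T_i}\alpha_g(h_i)\Big)<\ep\qquad(\sigma\in\cT).
\]
If $G$ is finite, we can take $r=1$ and $T_1=G$.
\end{cor}

\begin{proof}
Haar measure has full support, so the map $C(\T^G)\to\cN$ is injective and it suffices to work in
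$C(\T^G)$. If $G$ is finite, the open set $U=\{z\colon\re z_1>\re z_g\text{ for }g\ne1\}$ has
disjoint translates with conull union. Take $h_1\in C_0(U)$ close in measure to its indicator
function. If $G$ is infinite, the shift is essentially free, and by \cite{CJKMST} a conull set is
partitioned into finitely many measurable towers with $(S,\ep)$-invariant shapes. Shrink the bases
to compact sets and apply Urysohn's lemma.
\end{proof}

\section{The weak tracial Rokhlin property}\label{sec_wtrp}
In this section $A$ is separable and simple and $G$ is finite, and we prove
Theorem~\ref{intro_wtrp}. Put $d_\tau(a)=\lim_n\tau(a^{1/n})$. We say that $A$ has \emph{strict
comparison by traces} if $a\precsim_Ab$ whenever $a,b\in A_+$, $b\ne0$, and $d_\tau(a)<d_\tau(b)$
for all $\tau\in K$. For $K=\varnothing$ this means that $A$ is purely infinite. Simple exact
$\cZ$-stable algebras have this property \cite{Ro04, ERS11}.

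We begin by showing that outerness alone accounts for three of the four conditions in the
definition.

\begin{prop}\label{prop_outer}
If $\alpha$ is pointwise outer, then Conditions (1), (2), and (4) of Definition~\ref{df_wtrp} can
be satisfied for all $F$, $\ep$, and $x$.
\end{prop}

\begin{proof}
Let $\theta$ be an outer automorphism and let $\delta>0$. We claim that there is a positive
contraction $b\in\cC$ with $\|b\theta(b)\|<\delta$ and $\|byb\|=\|y\|$ for all $y\in A$. By
\cite[Theorem~2.1]{Ki81}, there is an irreducible representation $\pi$ which is inequivalent to
$\pi\circ\theta^{-1}$. Lemma~\ref{lem_centre} gives a positive contraction $c\in\cC$ with
$\pi(c_n)\to1$ and $\pi(\theta^{-1}(c_n))\to0$ strongly. Put $c'=\theta^{-1}(c)$ and $d=c(1-c')c$.
Since $1-d=(1-c^2)+cc'c$ and $\|d^k(1-d)d^k\|\to0$, we have $\|(1-c)d^k\|\to0$ and
$\|c'd^k\|\to0$. Hence
\[
\|d^k\theta(d^k)\|\le\|d^k(1-c)\|+\|c'd^k\|<\delta
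\]
for large $k$. Take $b=d^k$. As $\pi$ is faithful and $\pi(b_n)\to1$ strongly, the claim follows.

Write $G\setminus\{1\}=\{g_1,\dots,g_r\}$. If $r=0$, an approximate identity does the job.
Otherwise use the claim to choose positive contractions $b_1,\dots,b_r\in A$ successively, so that
$b_i$ commutes to within $\delta$ with $F\cup\{b_1,\dots,b_{i-1}\}$ and
\[
\|b_i\alpha_{g_i}(b_i)\|<\delta,\qquad\|b_i\cdots b_1xb_1\cdots b_i\|>1-\delta .
\]
Put $h=b_1\cdots b_rb_r\cdots b_1$. Then $\|[h,a]\|$ for $a\in F$ and $\|h\alpha_g(h)\|$ for
$g\ne1$ are at most a constant multiple of $\delta$, with the constant depending only on $r$. Also
\[
\|hxh\|=\|x^{1/2}h^2x^{1/2}\|\ge\|x^{1/2}hx^{1/2}\|^2>(1-\delta)^2 .
\]
For small $\delta$, perturb $(\alpha_g(h))_{g}$ to orthogonal positive contractions $(f_g)_g$.
They satisfy (1) and (2), and (4) holds because $\|fxf\|\ge\|f_1xf_1\|$.
\end{proof}

The necessity of central freeness requires no regularity.

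\begin{prop}\label{prop_nec}
Suppose that $\alpha$ has the weak tracial Rokhlin property, $G\neq\{1\}$, and $K\neq\varnothing$.
Then $\alpha$ is centrally free. If $\alpha$ fixes every trace, then $A$ also has uniform
property~$\Gamma$.
\end{prop}

\begin{proof}
The action is pointwise outer \cite[Proposition~3.2]{FG}, so $A$ is not elementary. For $y\in P_+$,
the function $\tau\mapsto d_\tau(y)$ is bounded on $K$. By Glimm's halving lemma there are thus
positive elements $x$ of norm one with $\sup_{\tau\in K}d_\tau(x)$ arbitrarily small. Condition~(3)
of Definition~\ref{df_wtrp} gives
\[
\tau(y(1-f)y)\le\ep\,d_\tau(y)+\|y\|^2d_\tau(x).
\]
Taking $y=(a_1+\dots+a_n)^{1/2}$, we can make the right side less than $1/n$ on $K$. In the limit
we get orthogonal positive contractions $p_g\in\cN$ with sum $1$ and $\alpha_g(p_h)=p_{gh}$. They
are projections, and $\sum_h(\alpha_g(p_h)-p_h)^2=2$ for $g\ne1$. So $\alpha$ is centrally free.

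Suppose that all traces are invariant. For a sequence $(\tau_n)$ in $K$, the trace
$b\mapsto\lim_\omega\tau_n(bp_{1,n})$ is then invariant, as is each $\tau_n$. Thus
$\lim_\omega\tau_n(bp_{g,n})$ does not depend on $g$, and $\tr(p_g)=1/\card(G)$. Successive
independent copies of this partition generate projections of trace arbitrarily close to $1/2$.
Now apply Lemma~\ref{lem_diag}.
\end{proof}

By Proposition~\ref{prop_app}, the following is a restatement of Theorem~\ref{intro_wtrp}.

\begin{thm}\label{thm_wtrp}
Suppose that $A$ has strict comparison by traces and uniform property~$\Gamma$. Then $\alpha$ has
the weak tracial Rokhlin property if and only if it is pointwise outer and centrally free.
\end{thm}

\begin{proof}
Necessity follows from \cite[Proposition~3.2]{FG} and Proposition~\ref{prop_nec}. For sufficiency,
suppose first that $K=\varnothing$. Then Condition~(3) is automatic, and
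Proposition~\ref{prop_outer} applies.

Now let $K\neq\varnothing$, and let $F$, $\ep$, $x$, and $y$ be given. By \cite[Remark~3.5]{FG} it
suffices to treat $y$ in a dense subset of $A_+$, so assume that $y\in P_+$. Let $0<\delta<1$.
Corollary~\ref{cor_towers} gives a positive $h\in\cN$ of norm one with orthogonal translates and
$\sigma(1-\sum_g\alpha_g(h))<\delta$ for all $\sigma\in\cT$. Lift it to a positive contraction
$b\in\cC$, and let $(e_\lambda)$ be an approximate identity of $J$ which is quasicentral in $\cC$.
The positive contractions $b_\lambda=(1-e_\lambda)b(1-e_\lambda)$ also lift $h$. For $g\ne1$ we have
$b\alpha_g(b)\in J$, so $\|b_\lambda\alpha_g(b_\lambda)\|\to0$. For large $\lambda$ there are thus
orthogonal positive contractions $f_g\in\cC$ with $\|f_g-\alpha_g(b_\lambda)\|<\delta$. With
$f=\sum_gf_g$, they satisfy
\begin{equation}\label{eq_rem}
\|\alpha_g(f_k)-f_{gk}\|<2\delta,\qquad\sigma(1-f)\le(1+\card(G))\delta
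\qquad(g,k\in G,\ \sigma\in\cT).
\end{equation}

Since $A$ is simple, the kernel of the multiplication map $C^*(f)\otimes A\to A_\omega$ is
$L\otimes A$ for an ideal $L$ of $C^*(f)$. We have $L\subseteq A^\perp\subseteq J$, and therefore
\[
\|fxf\|=\|f+L\|^2\ge\|f+J\|^2\ge(1-\delta)^2 .
\]
Represent $(f_g)_g$ by families $(f_{g,n})_g$ of orthogonal positive contractions in $A$, with sums
$f^{(n)}$. If $\delta$ is small, they satisfy (1), (2), and (4) for $\omega$-almost all $n$. By
\eqref{eq_rem},
\[
\lim_\omega\ \sup_{\tau\in K}d_\tau\big((y(1-f^{(n)})y-\ep)_+\big)
\le\frac{(1+\card(G))\delta}{\ep}\max_{\tau\in K}\tau(y^2).
\]
On the other hand, $d_\tau(x)\ge\tau((x-\frac12)_+)$, which has a positive minimum on $K$. For
small $\delta$, strict comparison gives (3) for $\omega$-almost all $n$.
\end{proof}

Recall that $\alpha$ is \emph{strongly outer} if, for $g\ne1$, the automorphism $\alpha_g$ is outer
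on $A$ and on $\pi_\tau(A)''$ for every nonzero $\alpha_g$-invariant trace $\tau$. The last part of
Proposition~\ref{prop_app} gives the following.

\begin{cor}
A finite group action on a separable simple nuclear $\cZ$-stable C*-algebra, unital or not, has the
weak tracial Rokhlin property if and only if it is strongly outer.
\end{cor}

\begin{eg}\label{eg_free}
Nuclearity cannot be weakened to exactness in this corollary. Let $\beta$ be the automorphism of
$C_r^*(\mathbb F_2)$ which exchanges the generators. Then $\beta\otimes\id$ generates a strongly
outer action of $\mathbb Z/2\mathbb Z$ on $C_r^*(\mathbb F_2)\otimes\cZ$. The weak closure for the
unique trace is $L(\mathbb F_2)\mathbin{\bar\otimes}\mathcal R$, where $\mathcal R$ is the
hyperfinite II$_1$ factor. Its central sequences lie asymptotically in $\mathcal R$
\cite[Section~2]{Co76}. So the action is not centrally free, and it does not have the weak tracial
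Rokhlin property.
\end{eg}

\section{Crossed products}\label{sec_cross}
Here we prove Theorem~\ref{intro_rr}, and $A$ need not be separable. The point is that real rank
zero lets us replace the towers by projections which almost commute with \emph{one} given
self-adjoint element. The final perturbation is the standard one; compare \cite{Ar11, Wa13}.

\begin{thm}\label{thm_rr}
Let $A$ be a simple C*-algebra of real rank zero, and let $\alpha$ be an action of a finite group
$G$ on $A$ with the weak tracial Rokhlin property. Then $A^\alpha$ and $A\rtimes_\alpha G$ have real
rank zero.
\end{thm}

\begin{proof}
We first reduce to the unital case. In Definition~\ref{df_wtrp}, some $f_h$ has norm greater than
$1-\ep$, so there is a nonzero projection $p_0$ with $\|(1-f_h)p_0\|\le\ep$. Then
$\|p_0\alpha_g(p_0)\|\le3\ep$ for $g\neq1$. For small $\ep$, functional calculus applied to
$\sum_g\alpha_g(p_0)$ gives a nonzero invariant projection. The action on the corresponding corner
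has the weak tracial Rokhlin property \cite[Proposition~4.2]{FG}. The algebras $A^\alpha$ and
$A\rtimes_\alpha G$ are simple and Morita equivalent \cite[Corollary~3.3]{FG}, and real rank zero is
Morita invariant \cite[Theorem~3.8]{BP91}. So it suffices to treat $A^\alpha$ when $A$ is unital.
In this case Condition~(3) may be replaced by $1-f\precsim_Ax$ \cite[Proposition~3.8]{FG}.

Let $a\in A^\alpha$ be self-adjoint and not invertible, and let $\ep>0$. Let $p\in A\rtimes_\alpha G$
be the average of the canonical unitaries, so that $b\mapsto bp$ identifies $A^\alpha$ with
$p(A\rtimes_\alpha G)p$. Since $\alpha$ is pointwise outer, every nonzero hereditary subalgebra of
$A\rtimes_\alpha G$ contains a nonzero projection equivalent to one in $A$ \cite[Theorem~4.2]{JO98}.
Apply this to the one generated by $(\ep-|a|)_+p$. We get nonzero projections $q\in A^\alpha$ and
$x\in A$ such that $qp$ is equivalent to $x$ and $a'q=0$, where $a'=(a-\ep)_+-(-a-\ep)_+$. Choose
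orthogonal projections $p_j\in A$ with sum $1-q$ and nonzero real numbers $\lambda_j$ such that
$b=\sum_j\lambda_jp_j$ satisfies $\|a'-b\|<\ep/\card(G)$.

There are orthogonal positive contractions $f_g\in A_\omega$ which commute with the $p_j$ and satisfy
$\alpha_g(f_h)=f_{gh}$, and whose sum $f$ is represented by positive contractions $f^{(n)}$ with
$1-f^{(n)}\precsim_Ax$. As $A_\omega$ has real rank zero, the hereditary subalgebra generated by
$f_1p_j$ contains a projection $r_j$ with $\|(1-r_j)f_1p_j\|\le1/2$. The projections $\alpha_g(r_j)$
are pairwise orthogonal. Define invariant elements
\[
r=\sum_{g,j}\alpha_g(r_j),\qquad d=1-q-r,\qquad
c=\sum_{g,j}\lambda_j\alpha_g(r_j)=\sum_g\alpha_g\Big(b\sum_jr_j\Big).
\]
Then $c$ is invertible in $rA_\omega r$ and $\|a'r-c\|<\ep$. It follows that $\|da'r\|<\ep$, and
hence $\|a'-c-da'd\|<2\ep$. Moreover
\[
dfd=\sum_{g,j}\alpha_g\big((1-r_j)f_1p_j(1-r_j)\big)
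\]
is an orthogonal sum of norm at most $1/2$, so $d(1-f)d\ge d/2$.

Since $(A_\omega)^\alpha=(A^\alpha)_\omega$, we may pass to suitable terms of representing sequences.
Keeping the same letters, we have projections $r,d\in A^\alpha$ with $r+d=1-q$, and a self-adjoint
$c$ invertible in $rA^\alpha r$, with $\|a'-c-da'd\|<2\ep$ and $d\precsim_A1-f^{(n)}\precsim_Ax$. In
the crossed product we have $dp\le d\precsim x\sim qp$. So there is $v\in A^\alpha$ with $v^*v=d$ and
$vv^*\le q$. The self-adjoint element
\[
c+\big(da'd+\ep(v+v^*)\big)+\ep(q-vv^*)
\]
is invertible, because its three summands are invertible in the corners given by $r$, $d+vv^*$, and
$q-vv^*$. It lies within $4\ep$ of $a$.
\end{proof}

\begin{cor}
Let $A$ be as in Theorem~\ref{intro_wtrp} and have real rank zero. If $\alpha$ is a pointwise outer,
centrally free action of a finite group $G$ on $A$, then $A\rtimes_\alpha G$ is simple and has real
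rank zero.
\end{cor}

\appendix
\section{Centrally trivial automorphisms}
This appendix compares our definition of central freeness with the von Neumann algebraic one. The
arguments are adapted from \cite{Co75, KR14}, and we include them to cover unbounded and nonextremal
traces. A bounded sequence $(x_n)$ in a von Neumann algebra $M$ is \emph{centralizing} if
$\lim_\omega\|[x_n,\varphi]\|=0$ for all $\varphi\in M_*$. An automorphism $\theta$ of $M$ is
\emph{centrally trivial} if $\theta(x_n)-x_n\to0$ $*$-strongly along $\omega$ for all such sequences.

\begin{prop}\label{prop_app}
Let $A$ be as in Section~\ref{sec_pre} and let $\theta\in\Aut(A)$. Suppose that $\theta$ has finite
order or $A$ is unital. The following are equivalent:
\begin{enumerate}
\item $\theta$ is centrally trivial at some $\tau\in K$;
\item for some $\theta$-invariant $\tau\in K$, the extension of $\theta$ to $\pi_\tau(A)''$ is
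centrally trivial.
\end{enumerate}
If $A$ is nuclear, they are also equivalent to:
\begin{enumerate}
\item[(3)] for some $\theta$-invariant $\tau\in K$, the extension of $\theta$ to $\pi_\tau(A)''$ is
inner.
\end{enumerate}
\end{prop}

\begin{proof}
Write $M=\pi_\tau(A)''$. Central triviality at $\tau$ says that $\pi_\tau(\theta(x_n)-x_n)\to0$
$*$-strongly for all $x\in\cC$. The functionals $\tau(a\,\cdot\,)$ with $a\in P$ are dense in $M_*$,
so elements of $\cC$ give centralizing sequences by \eqref{eq_comm}. Thus (2) implies (1).

Assume (1), and let $z\in A^{**}$ be the central support of $\pi_\tau$. Lemma~\ref{lem_centre},
applied to $\pi_\tau\oplus(\pi_\tau\circ\theta)$, shows that $(\theta^{**}(c)-c)z=0$ for every central
projection $c\in A^{**}$. The choices $c=z$ and $c=(\theta^{**})^{-1}(z)$ give $\theta^{**}(z)=z$. So
$\theta$ extends to $M$ and fixes its centre. If $A$ is unital, then $\theta$ preserves the
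centre-valued trace and hence preserves $\tau$. If $\theta$ has finite order, replace $\tau$ by the
normalized sum of its translates, which has the same central support. In either case $\tau$ is now
invariant.

It remains to show that a centralizing sequence $(x_n)$ in $M$ agrees with an element of $\cC$ up to a
$*$-strongly null sequence. By Kaplansky's theorem we may assume that it comes from $x\in A_\omega$.
Let $H$ be the C*-algebra of those $y\in A_\omega$ with $\pi_\tau(y_n)\to0$ $*$-strongly. Since $(x_n)$
is centralizing, $H$ is an ideal of $C^*(x,A,H)$ which contains $[x,A]$. If $(e_\lambda)$ is a
quasicentral approximate identity for this ideal, then $(1-e_\lambda)x$ equals $x$ modulo $H$ and
asymptotically commutes with $A$ in norm. The $\ep$-test gives an element of $\cC$ equal to $x$ modulo
$H$. This proves (2).

Inner automorphisms are centrally trivial, so (3) implies (2). Assume (2) with $A$ nuclear, so that $M$
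is injective. It suffices to show that $\theta$ is not properly outer on $M$. Indeed, it is then inner
on a nonzero central summand $Mc$, and a multiple of $\tau(c\,\cdot\,)$ satisfies (3). Since $\theta$
fixes the centre, it is inner on any type~I summand. So, passing to a summand, we may assume by
\cite{Co76} that $M=Z\mathbin{\bar\otimes}\mathcal R\mathbin{\bar\otimes}B(\mathcal H)$, with $Z$
abelian and with $p=1\otimes1\otimes e_{11}$ of finite trace. As $\theta$ preserves $\tau$ and fixes the
centre, $\theta(p)$ is unitarily equivalent to $p$. After an inner perturbation and compression by $p$,
we may assume that $M=Z\mathbin{\bar\otimes}\mathcal R$ and that $\tau$ is a state.

Write $\mathcal R=M_{2^k}\otimes\mathcal R_k$, where $\mathcal R_k$ is the tail of an infinite tensor
product of copies of $M_2$. By central triviality, for some $k$ we have $\|\theta(v)-v\|_2\le1/2$ for
all unitaries $v\in\mathcal R_k$. The element $w$ of least $2$-norm in the closed convex hull of the
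elements $\theta(v)v^*$ is nonzero, and $\theta(x)w=wx$ for $x\in\mathcal R_k$. Let $(e_{ij})$ be matrix
units of $M_{2^k}$, and choose $j,l$ with $\theta(e_{jj})we_{ll}\ne0$. Then
$w'=\sum_i\theta(e_{ij})we_{li}$ is nonzero and satisfies $\theta(x)w'=w'x$ for all $x\in M$. Hence
$\theta$ is not properly outer.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AP79}
{\sc C. A. Akemann, G. K. Pedersen}, \emph{Central sequences and inner derivations of separable
C*-algebras}, Amer. J. Math. \textbf{101} (1979), 1047--1061.

\bibitem{Ar11}
{\sc D. Archey}, \emph{Crossed product C*-algebras by finite group actions with the tracial Rokhlin
property}, Rocky Mountain J. Math. \textbf{41} (2011), 1755--1768.

\bibitem{BP91}
{\sc L. G. Brown, G. K. Pedersen}, \emph{C*-algebras of real rank zero}, J. Funct. Anal.
\textbf{99} (1991), 131--149.

\bibitem{CETWW}
{\sc J. Castillejos, S. Evington, A. Tikuisis, S. White, W. Winter}, \emph{Nuclear dimension of simple
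C*-algebras}, Invent. Math. \textbf{224} (2021), 245--290.

\bibitem{Cl26}
\emph{A classification theorem for amenable, strongly outer actions}, preprint 2026
(arXiv:2612.11494).

\bibitem{CJKMST}
{\sc C. Conley, S. Jackson, D. Kerr, A. Marks, B. Seward, R. Tucker-Drob}, \emph{F{\o}lner tilings for
actions of amenable groups}, Math. Ann. \textbf{371} (2018), 663--683.

\bibitem{Co75}
{\sc A. Connes}, \emph{Outer conjugacy classes of automorphisms of factors}, Ann. Sci. \'Ecole Norm.
Sup. (4) \textbf{8} (1975), 383--419.

\bibitem{Co76}
{\sc A. Connes}, \emph{Classification of injective factors}, Ann. of Math. (2) \textbf{104} (1976),
73--115.

\bibitem{ELPW}
{\sc S. Echterhoff, W. L\"uck, N. C. Phillips, S. Walters}, \emph{The structure of crossed products of
irrational rotation algebras by finite subgroups of $SL_2(\mathbb Z)$}, J. Reine Angew. Math.
\textbf{639} (2010), 173--221.

\bibitem{ERS11}
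{\sc G. A. Elliott, L. Robert, L. Santiago}, \emph{The cone of lower semicontinuous traces on a
C*-algebra}, Amer. J. Math. \textbf{133} (2011), 969--1005.

\bibitem{FG}
{\sc M. Forough, N. Golestani}, \emph{The weak tracial Rokhlin property for finite group actions on
simple C*-algebras}, arXiv:1711.10818.

\bibitem{Ga26}
{\sc E. Gardella}, \emph{Equivariant $\cZ$-stability for amenable actions}, preprint 2026
(arXiv:2611.00995).

\bibitem{GHS21}
{\sc E. Gardella, I. Hirshberg, L. Santiago}, \emph{Rokhlin dimension: duality, tracial properties, and
crossed products}, Ergodic Theory Dynam. Systems \textbf{41} (2021), 408--460.

\bibitem{GHV22}
{\sc E. Gardella, I. Hirshberg, A. Vaccaro}, \emph{Strongly outer actions of amenable groups on
$\cZ$-stable nuclear C*-algebras}, J. Math. Pures Appl. \textbf{162} (2022), 76--123.

\bibitem{HO13}
{\sc I. Hirshberg, J. Orovitz}, \emph{Tracially $\cZ$-absorbing C*-algebras}, J. Funct. Anal.
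\textbf{265} (2013), 765--785.

\bibitem{JO98}
{\sc J. A. Jeong, H. Osaka}, \emph{Extremally rich C*-crossed products and the cancellation property},
J. Austral. Math. Soc. Ser. A \textbf{64} (1998), 285--301.

\bibitem{Jo83}
{\sc V. F. R. Jones}, \emph{A converse to Ocneanu's theorem}, J. Operator Theory \textbf{10} (1983),
61--63.

\bibitem{KR02}
{\sc E. Kirchberg, M. R{\o}rdam}, \emph{Infinite non-simple C*-algebras: absorbing the Cuntz algebra
$\mathcal O_\infty$}, Adv. Math. \textbf{167} (2002), 195--264.

\bibitem{KR14}
{\sc E. Kirchberg, M. R{\o}rdam}, \emph{Central sequence C*-algebras and tensorial absorption of the
Jiang--Su algebra}, J. Reine Angew. Math. \textbf{695} (2014), 175--214.

\bibitem{Ki81}
{\sc A. Kishimoto}, \emph{Outer automorphisms and reduced crossed products of simple C*-algebras},
Comm. Math. Phys. \textbf{81} (1981), 429--435.

\bibitem{Lin}
{\sc H. Lin}, \emph{An introduction to the classification of amenable C*-algebras}, World Scientific,
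River Edge, NJ, 2001.

\bibitem{MS12}
{\sc H. Matui, Y. Sato}, \emph{$\cZ$-stability of crossed products by strongly outer actions},
Comm. Math. Phys. \textbf{314} (2012), 193--228.

\bibitem{MS14}
{\sc H. Matui, Y. Sato}, \emph{$\cZ$-stability of crossed products by strongly outer actions II},
Amer. J. Math. \textbf{136} (2014), 1441--1496.

\bibitem{Oc85}
{\sc A. Ocneanu}, \emph{Actions of discrete amenable groups on von Neumann algebras}, Lecture Notes in
Mathematics 1138, Springer, Berlin, 1985.

\bibitem{OAI}
{\sc OpenAI}, \emph{Equivariant Jiang--Su stability for amenable actions in the unital stably finite
case}, preprint 2026 (github.com/openai/math).

\bibitem{Pe79}
{\sc G. K. Pedersen}, \emph{C*-algebras and their automorphism groups}, Academic Press, London, 1979.

\bibitem{Ph11}
{\sc N. C. Phillips}, \emph{The tracial Rokhlin property for actions of finite groups on C*-algebras},
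Amer. J. Math. \textbf{133} (2011), 581--636.

\bibitem{Po14}
{\sc S. Popa}, \emph{Independence properties in subalgebras of ultraproduct II$_1$ factors},
J. Funct. Anal. \textbf{266} (2014), 5818--5846.

\bibitem{Ro04}
{\sc M. R{\o}rdam}, \emph{The stable and the real rank of $\cZ$-absorbing C*-algebras},
Internat. J. Math. \textbf{15} (2004), 1065--1084.

\bibitem{SW}
{\sc G. Szab\'o, L. Wouters}, \emph{Equivariant property Gamma and the tracial local-to-global principle
for C*-dynamics}, arXiv:2301.12846.

\bibitem{Wa13}
{\sc Q. Wang}, \emph{Tracial Rokhlin property and non-commutative dimensions}, arXiv:1211.5450.

\end{thebibliography}
\end{document}
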